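# The Capacity of the Orthogonal Gaussian Relay Channel with Strong Noncausal State at the Source

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a Gaussian relay channel whose destination suffers an additive interference known noncausally to the source alone. The source reaches the relay over an orthogonal link, on which it may send any function of the message and the interference. We determine the strong-interference capacity exactly whenever it exceeds five bits per channel use. We also determine it for every relay power and link quality when the direct link has signal-to-noise ratio at least 49 (about 17 dB). In these ranges the capacity lies strictly below the cut-set bound unless the relay power reaches an explicit threshold. It is achieved by sending the relay a quantized dirty-paper signal and cancelling part of the quantization noise over the direct link. The converse rests on an inequality that bounds the rate-distortion function of a random vector from above in terms of its entropy and Fisher information, with equality for a Gaussian vector.

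## I. Introduction

We study a three-terminal Gaussian relay channel (RC) with an additive interference, or state, that only the source knows in advance. The source has two orthogonal inputs. At time $i$ the relay and the destination receive

$$
Y_{2,i}=X_{1R,i}+Z_{2,i},\qquad Y_{3,i}=X_{1,i}+X_{2,i}+S_i+Z_{3,i}, \tag{1}
$$

where $X_{2,i}$ is the relay input. Both source inputs, $X_{1R}^n$ and $X_1^n$, may depend on the message and on the entire state sequence $S^n$.

The relay can act against the interference only to the extent that the source informs it, over a link of finite capacity. We ask what the source should send on that link, and how much rate is lost because the relay does not know the state.

### A. Background and Related Work

Gel'fand and Pinsker [2] found the capacity of a channel whose state is known noncausally to the encoder. Costa [3] showed that Gaussian interference known in this way costs nothing. This can fail in networks where only some encoders are informed [6], [7]. The limit of strong interference, used in [7], isolates the loss. Rate-limited descriptions of the state go back to Heegard and El Gamal [8].

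Zaidi, Shamai, Piantanida and Vandendorpe [1] studied the relay channel [4] with an informed source. They proposed two strategies: describe the state to the relay, or describe the input that an informed relay would send. For their general Gaussian model, their only upper bound is the cut-set bound. They found the capacity of (1) under the restriction that $X_{1R}^n$ does *not* depend on the state [1, Theorem 8]. That restriction rules out both strategies, and under it the relay becomes useless as the interference grows. We remove the restriction.

Li, Simeone and Yener [9] compared the two strategies on a diamond network that contains the two-hop case of (1). Their Gaussian upper bound is the interference-free capacity. Bakanoglu, Erkip, Simeone and Shamai [10] treated orthogonal components with structured interference. Without interference, the capacity of (1) equals the cut-set bound, by El Gamal and Zahedi [5]. We know of no earlier converse for (1) that is tight when the source informs the relay about the state and the cut-set bound is not met.

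On the analytic side, Eldan, Lehec and Shenfeld [14] showed that near-equality in Stam's inequality [13] should be understood through Gaussian mixtures. A bound of Haussler and Opper [15] controls a rate-distortion function by the mutual information of a Gaussian channel, but is not tight for nondegenerate Gaussian inputs. Liu [16] studied a functional closely related to the one in our Theorem 4. He proved local optimality of Gaussians in one range and suboptimality in another.

### B. Main Contributions

Our main result, Theorem 2, gives the strong-interference capacity of (1) as an explicit maximum over two scalars. It applies whenever that maximum is at least five bits, and also whenever the direct-link signal-to-noise ratio is at least 49. In this range it has three consequences.

1. Describing the relay's input is optimal. The relay need not decode the message or estimate the state.
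2. Without a direct link, the input-description scheme of [1] achieves capacity as it stands. With a direct link, the source must also cancel part of the quantization noise.
3. Costa's no-loss property holds if and only if the relay power reaches an explicit threshold.

The lower bound uses known coding ideas. The contribution is the converse. For finite interference power, our two bounds differ by an explicit term that vanishes as that power grows.

### C. Outline and Notation

Section II defines the model. Section III states the bounds and the capacity. Section IV presents the inequalities behind the converse. Section V gives examples and Section VI concludes. Longer proofs are in the appendices, and symbols introduced in an appendix are local to it.

Information is measured in nats unless bits are named. For random vectors in $\mathbb R^n$ we write $\|X\|^2=\mathbb E|X|^2$, using the Frobenius norm for matrices. The law $\mathcal N(0,vI_n)$ and its density are denoted by $\gamma_v$. The vector $G_v$ has this law and is independent of everything else. The quadratic Wasserstein distance is $\mathcal W$.

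If $X$ has density $p_X$, its score is $\xi_X=-\nabla\ln p_X(X)$ and its Fisher information is $J(X)=\|\xi_X\|^2$. We put $\bar\alpha=1-\alpha$ and

$$
\bar h_v(X)=h(X)-\tfrac n2\ln(2\pi ev),\qquad D_v(X)=D(P_X\,\|\,\gamma_v).
$$

Conditional versions are averaged over the conditioning variable, so that

$$
\bar h_v(X|M)=\frac{\|X\|^2-nv}{2v}-D_v(X|M). \tag{2}
$$

## II. System Model and Definitions

In (1), the sequences $S^n$, $Z_2^n$ and $Z_3^n$ are independent and i.i.d. Gaussian, with zero means and variances $Q$, $N_2$ and $N$. The message $W$ is uniform on $\lceil e^{nR}\rceil$ values and independent of them.

A code specifies $(X_{1R}^n,X_1^n)$ as a function of $(W,S^n)$, each $X_{2,i}$ as a function of $Y_2^{i-1}$, and an estimate of $W$ from $Y_3^n$. The inputs must satisfy

$$
|X_{1R}^n|^2\le nP_{1R},\qquad |X_1^n|^2\le nP_1,\qquad |X_2^n|^2\le nP_2 .
$$

We allow $P_1=0$, and all other parameters are positive. The source–relay link has capacity $R_0=\frac12\ln(1+P_{1R}/N_2)$.

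The capacity $\mathcal C(Q)$ is the supremum of the rates achievable with vanishing average error probability. The *strong-interference capacity* is $\mathcal C_\infty=\inf_Q\mathcal C(Q)$. The interference-free capacity, which equals the cut-set bound with the state known everywhere, is [5]

$$
\mathcal C_0=\max_{0\le\varrho\le1}\min\Big\{\tfrac12\ln\Big(1+\frac{P_1+P_2+2\varrho\sqrt{P_1P_2}}N\Big),\ R_0+\tfrac12\ln\Big(1+\frac{(1-\varrho^2)P_1}N\Big)\Big\}. \tag{3}
$$

## III. The Gaussian RC with Informed Source

**Definition 1.** Let $\phi\in(0,\pi/2)$ satisfy $\sin\phi=e^{-R_0}$. For $0\le p\le P_2$ and $0\le\psi\le\pi/2$, put

$$
g=\sqrt{P_1}\cos\psi+\sqrt p\cos\phi,\qquad d=\sqrt p\sin\phi-\sqrt{P_1}\sin\psi .
$$

Define

$$
R^\star=\max_{p,\psi}\ \frac12\ln\Big(1+\frac{g^2}{N+d^2}\Big). \tag{4}
$$

### A. Lower Bound on Channel Capacity

**Theorem 1.** For all parameters, $\mathcal C(Q)\ge R^\star$.

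**Proof:** We may take $p>0$. Let $X$ and $E$ be independent standard Gaussian variables, independent of $S$, and set

$$
X_2=\sqrt p\,(X\cos\phi+E\sin\phi),\qquad X_1=\sqrt{P_1}\,(X\cos\psi-E\sin\psi).
$$

Then $X_1$ is a linear function of $(X,X_2)$, and

$$
I(X_2;X,S)=R_0,\qquad Y_3=gX+S+(dE+Z_3).
$$

Transmission takes place in blocks. For each block the source proceeds as follows.

1. It applies Gel'fand–Pinsker encoding with the auxiliary variable $gX+g^2S/(g^2+N+d^2)$, obtaining a sequence $\mathbf x$.
2. In a random codebook of rate just above $I(X_2;X,S)$, it finds a codeword $\mathbf x_2$ jointly typical with $(\mathbf x,\mathbf s)$.
3. It sends the index of $\mathbf x_2$ to the relay during the preceding block, using a channel code.

In the block itself, the relay sends $\mathbf x_2$ and the source sends the corresponding $\mathbf x_1$. The destination decodes the auxiliary codeword by joint typicality. The covering and packing lemmas, with the usual discretization [17, Chs. 3 and 7], and Costa's computation [3] give the rate in (4). The rate and power constraints are met by slightly increasing $\phi$ and decreasing the powers, which costs an arbitrarily small rate. ∎

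**Remark 1.** The choice $\psi=0$ is the input-description scheme of [1, Theorem 5] and [9], adapted to (1). A positive $\psi$ spends source power on cancelling the quantization noise. Correlating the noise of different transmitters in this way is familiar from multivariate compression [11] and distributed decode-forward [12].

### B. Upper Bound on Channel Capacity

**Theorem 2.** Suppose that

$$
R^\star\ge5\text{ bits}\qquad\text{or}\qquad P_1\ge49N. \tag{5}
$$

Then, for every $Q$,

$$
R^\star\le\mathcal C(Q)\le R^\star+\frac12\ln\frac{(\sqrt Q+\sqrt{P_1}+\sqrt{P_2})^2+N}{Q}. \tag{6}
$$

In particular, $\mathcal C_\infty=\lim_{Q\to\infty}\mathcal C(Q)=R^\star$.

For arbitrary parameters, $\mathcal C_\infty\le\max\{R^\star,5\text{ bits}\}$. Hence $\mathcal C_\infty=R^\star$ whenever $\mathcal C_\infty$ exceeds five bits.

The upper bound follows from an extremal inequality that holds in every dimension.

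**Theorem 3.** Assume (5). Let $S,X_1,X_2$ be square-integrable random vectors in $\mathbb R^n$, with any joint law such that $h(S)$ is finite and

$$
\|X_1\|^2\le nP_1,\qquad\|X_2\|^2\le nP_2,\qquad I(S;X_2)\le nR_0 .
$$

Then

$$
h(S)-h(S+X_1+X_2+G_N)\le nR^\star .
$$

**Proof:** See Appendix A.

**Proof of Theorem 2:** Fix a code and a message $w$. Given $W=w$, the chain $S^n-X_{1R}^n-Y_2^n-X_2^n$ is Markov, so $I(S^n;X_2^n|W=w)\le nR_0$. The noise $Z_3^n$ is independent of the state and the inputs. Theorem 3 therefore gives

$$
h(Y_3^n|W=w)\ge\tfrac n2\ln(2\pi eQ)-nR^\star .
$$

The power constraints give

$$
h(Y_3^n)\le\tfrac n2\ln\Big(2\pi e\big[(\sqrt Q+\sqrt{P_1}+\sqrt{P_2})^2+N\big]\Big).
$$

Fano's inequality and Theorem 1 yield (6).

If $R^\star<5$ bits, increase $P_1$ until $R^\star=5$ bits. This is possible because $R^\star$ is continuous and unbounded in $P_1$. The capacity cannot decrease, and it then equals five bits. ∎

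**Remark 2.** The proof conditions on $W$ and never uses causality at the relay. Thus (6) remains valid if the relay is given the message and sees all of $Y_2^n$ before transmitting.

**Remark 3.** Some restriction such as (5) is necessary. Take $P_1=0$ and replace $(R_0,P_2)$ by $(R_0/k,P_2/k)$. Formula (4) becomes $O(k^{-2})$. A relay that is active for a fraction $1/k$ of the time achieves a rate of order $k^{-1}$.

### C. Capacity for Some Special Cases

Setting $P_1=0$ in Theorem 2 gives the capacity of the two-hop channel.

**Corollary 1.** If $P_1=0$, then

$$
\mathcal C_\infty=\frac12\ln\frac{N+P_2}{N+P_2e^{-2R_0}}
$$

whenever the right side is at least five bits.

The next result says when the interference costs nothing.

**Corollary 2.** Suppose that $\mathcal C_0>5$ bits or $P_1\ge49N$. Then $\mathcal C_\infty=\mathcal C_0$ if and only if $P_1>0$ and

$$
P_2\ge P_2^{\rm crit}:=(e^{2R_0}-1)\frac{(P_1+N)^2}{P_1}. \tag{7}
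$$

**Proof:** Put $b=\sqrt{P_1}\sin(\phi+\psi)$. Since $g\sin\phi=d\cos\phi+b$,

$$
(N+b^2)(N+d^2)-N\sin^2\!\phi\,(N+d^2+g^2)=(bd-N\cos\phi)^2. \tag{8}
$$

So the rate in (4) is at most $R_0+\frac12\ln(1+b^2/N)$, with equality exactly when $bd=N\cos\phi$. For $P_1>0$ and $\psi=\pi/2-\phi$, equality means $p=P_2^{\rm crit}$. Hence (7) implies $R^\star\ge\mathcal C_0$, and sufficiency follows from Theorem 1.

Now suppose that $P_1=0$ or (7) fails. Take the maximizer described in Appendix A, for which $d>0$ and $\varrho:=\cos(\phi+\psi)\ge0$. We have $g^2+d^2=P_1+p+2\varrho\sqrt{P_1p}$, so $R^\star$ is strictly below the first term of (3).

By (8), $R^\star$ is at most the second term. Equality there requires $P_1>0$, and also $\varrho>0$ because $p<P_2^{\rm crit}$. In that case a slight decrease of $\varrho$ makes both inequalities strict. Thus $R^\star<\mathcal C_0$, and Theorem 2 gives $\mathcal C_\infty<\mathcal C_0$. ∎

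## IV. The Inequalities Behind the Upper Bound

Theorem 3 places no constraint on the variance of $S$, and its left side is unchanged when $S$ is translated. A mixture of widely separated copies of a Gaussian optimizer therefore does essentially as well as one copy. Good codes have this form, with one copy for each dirty-paper codeword. Maximum-entropy bounds become useful only after the copies have been separated.

The next theorem separates them for an arbitrary distribution. It produces a vector $M$ that plays the role of the codeword.

**Theorem 4.** Let $Y=U+G_v$, where $U$ is square-integrable and $v>0$. There is a probability measure $\mu$ with the following property. If $M$ is drawn from $Y$ by the kernel

$$
K_y(dx)\propto e^{-|y-x|^2/10}\mu(dx),
$$

then $M$ has law $\mu$, is square-integrable, and satisfies

$$
I(Y;M)+\frac{\|Y-M\|^2-n}{10}\le\bar h_1(Y)+\frac25\big(J(Y)-n\big). \tag{9}
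$$

**Proof:** See Appendix B.

**Remark 4.** Equality holds for $Y\sim\gamma_1$ and $M=0$. When $J(Y)=n$, Stam's inequality says that $h(Y)\ge\frac n2\ln2\pi e$. Inequality (9) says that

$$
h(Y|M)\ge\tfrac n2\ln2\pi e+\tfrac1{10}\big(\|Y-M\|^2-n\big).
$$

So $Y$ splits into pieces whose excess variance is accompanied by excess entropy.

Theorem 4 gives a lower bound on the output entropy of a Gaussian channel.

**Lemma 1.** Let $u,N>0$ with $u+N=1$, and let $0\le\tau<N$. Put $c=2/(15+10N)$. Suppose that $\kappa\in[0,1]$ satisfies

$$
\kappa\Big(\frac1{u+\tau}-1-c\tau\Big)\ge(1-\kappa)\Big(\frac45+cN\Big). \tag{10}
$$

Let $U$ be square-integrable, with $h(U)$ finite if $\tau=0$. Then there is a square-integrable $M$, jointly distributed with $U$, such that $I(U;M)<\infty$ and

$$
\bar h_1(U+G_N)\ge I(U;M)+\frac{\|U-M\|^2-nu}2-\kappa\,D_{u+\tau}(U-M+G_\tau\,|\,M). \tag{11}
$$

**Proof:** See Appendix C.

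The last term of (11) measures how far the pieces are from Gaussian. The next lemma bounds it by the slack in two maximum-entropy bounds.

**Lemma 2.** Let $S,A,X$ be random vectors such that $S-A$ is a function of $X$. Let $0<\omega<1$ and $a,\sigma_S^2>0$. Put

$$
V=\omega S+(1-\omega)A,\qquad v=\omega^2\sigma_S^2+(1-\omega^2)a,
$$

$$
\mathcal E=\omega\sigma_S^2D_{\sigma_S^2}(S)+(1-\omega)\,a\,D_a(A|X).
$$

Then

$$
\mathcal W^2(P_V,\gamma_v)\le(2+\omega)\,\mathcal E \tag{12}
$$

and

$$
D_v(V)\le\frac{1+3\omega}{(1-\omega)(1-\omega^2)\,a}\,\mathcal E. \tag{13}
$$

**Proof:** See Appendix D.

## V. Numerical Examples and Discussion

The table lists rates in bits for three channels that satisfy (5). The column "uninformed link" is the limit of [1, Theorem 8] as $Q\to\infty$. The column $\psi=0$ is input description with optimized relay power and no cancellation.

| $P_1/N$ | $P_2/N$ | $R_0$ | uninformed link | $\psi=0$ | $\mathcal C_\infty$ | $\mathcal C_0$ |
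|---|---|---|---|---|---|---|
| 0 | 2047 | 5.5 | 0 | 5.000 | 5.000 | 5.500 |
| 1 | 2046 | 5 | 0.500 | 4.739 | 5.386 | 5.500 |
| 64 | 64 | 1 | 3.011 | 3.044 | 3.797 | 3.800 |

In the first row the two hops have equal capacities, and every code loses about half a bit to the interference. In the second row the optimal $\psi$ is about $86^\circ$, so the weak direct link is used almost entirely for cancellation. In the third row the direct link removes nearly all the quantization noise, and the loss is small but positive.

## VI. Conclusion

We determined the strong-interference capacity of the orthogonal Gaussian RC with informed source, apart from a range in which the capacity is at most five bits and $P_1<49N$. Describing the relay's input, with partial cancellation of the quantization noise, is optimal.

Three questions remain open. The first is the capacity in the remaining range, where time sharing can help; we did not optimize the constants in (5). The second is the exact capacity at finite $Q$. The third is the capacity of the general Gaussian model of [1], in which the relay and the destination hear the same source input.

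## Appendix

### A. Proof of Theorem 3

**1) The Gaussian reference.** Let $(p,\psi)$ attain (4), and put $N'=N+d^2$. Suppose first that $P_1>0$. The derivatives of $\frac12\ln(g^2/N')$ in $\sqrt p$ and in $\psi$ are

$$
\frac{\cos\phi}g-\frac{d\sin\phi}{N'}\qquad\text{and}\qquad\sqrt{P_1}\Big(\frac{d\cos\psi}{N'}-\frac{\sin\psi}g\Big).
$$

The first is positive at $p=0$, so $p>0$. The second is then positive at $\psi=0$ and negative at $\psi=\pi/2$. Hence $0<\psi<\pi/2$ and

$$
\tan\psi=gd/N',\qquad\phi+\psi\le\pi/2,\qquad\phi+\psi=\pi/2\ \text{ if }\ p<P_2. \tag{A-1}
$$

If $P_1=0$, then $p=P_2$ and $\psi$ is free. We choose it by the first relation, and (A-1) holds because $\tan\phi\tan\psi=d^2/N'<1$.

Let $E_1,E_2$ be independent standard Gaussian variables, and let $\sigma_S=g+N'/g$. Define

$$
S^*=\sigma_SE_1,\qquad X_2^*=\sqrt p\,(-E_1\cos\phi+E_2\sin\phi),\qquad X_1^*=-\sqrt{P_1}\,E_\psi,
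$$

where $E_\psi=E_1\cos\psi+E_2\sin\psi$. By (A-1), for some $u>0$,

$$
U^*:=S^*+X_1^*+X_2^*=(N'/g)E_1+dE_2=\sqrt u\,E_\psi .
$$

Consequently $V^*:=S^*+X_2^*=\sqrt v\,E_\psi$, where $\sqrt v=\sqrt u+\sqrt{P_1}$. With $\alpha=\sqrt{P_1/v}$ we have $P_1=\alpha^2v$ and $u=\bar\alpha^2v$.

Put $\omega=\tan\phi\cot(\phi+\psi)\in[0,1)$. Comparing coordinates in $V^*=S^*+X_2^*$ gives $\sigma_S=\sqrt p\sin(\phi+\psi)/\sin\psi$, that is, $(1-\omega)\sigma_S\cos\phi=\sqrt p$. Therefore

$$
A^*=S^*+X_2^*/(1-\omega)
$$

is independent of $X_2^*$ and has variance $a=\sigma_S^2\sin^2\phi$. Since $V^*=\omega S^*+(1-\omega)A^*$,

$$
v=\omega^2\sigma_S^2+(1-\omega^2)a,\quad s:=\mathbb E[S^*V^*]=\omega\sigma_S^2+(1-\omega)a,\quad t:=s-v=\frac{\omega p}{1-\omega}. \tag{A-2}
$$

The output variance is $\sigma_Y^2:=u+N=\sigma_SN'/g=\mathbb E[S^*U^*]=\bar\alpha s$. It follows that

$$
\sigma_S^2/\sigma_Y^2=e^{2R^\star},\qquad N=\alpha\bar\alpha s+\bar\alpha^2t. \tag{A-3}
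$$

Let $\rho=u/\sigma_Y^2=\bar\alpha v/s$. We have $\omega s\le v\le s$ and $\alpha N\ge\bar\alpha P_1$. Also $\sqrt u\cos\psi=N'/g$. These give

$$
\bar\alpha\omega\le\rho\le\frac N{N+P_1},\qquad\rho\cos^2\psi=e^{-2R^\star}. \tag{A-4}
$$

Since $2^{10}>20\cdot50$, assumption (5) implies that $\cos^2\psi\le1/20$ or $\rho\le1/50$.

**2) A bound on $h(S)$.** For the vectors of the theorem, put

$$
A=S+\frac{X_2}{1-\omega},\qquad V=S+X_2,\qquad U=V+X_1,\qquad Y=U+G_N .
$$

By (A-3), we must prove that

$$
\bar h_{\sigma_S^2}(S)\le\bar h_{\sigma_Y^2}(Y). \tag{A-5}
$$

The information constraint gives $h(A|X_2)=h(S|X_2)\ge h(S)-nR_0$. Since $a=\sigma_S^2e^{-2R_0}$, this reads

$$
\bar h_{\sigma_S^2}(S)\le\bar h_a(A|X_2). \tag{A-6}
$$

Let $M$ be any square-integrable vector with $I_M:=I(S,X_1,X_2;M)<\infty$. Conditioning on $M$ lowers each side of (A-6) by at most $I_M$. So $\bar h_{\sigma_S^2}(S)-I_M$ is at most each of

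$$
\bar h_{\sigma_S^2}(S-M|M)\qquad\text{and}\qquad\bar h_a(A-M|X_2,M).
$$

Average these two bounds with weights $\omega\sigma_S^2/s$ and $(1-\omega)a/s$. Then use (2) and the identity

$$
\omega|S-M|^2+(1-\omega)|A-M|^2=|V-M|^2+\frac\omega{1-\omega}|X_2|^2 .
$$

The last term has mean at most $nt$, because $\omega>0$ implies $p=P_2$. We obtain

$$
\bar h_{\sigma_S^2}(S)\le I_M+\frac{\|V-M\|^2-nv}{2s}-\frac{\mathcal E}s, \tag{A-7}
$$

where

$$
\mathcal E=\omega\sigma_S^2D_{\sigma_S^2}(S-M|M)+(1-\omega)\,a\,D_a(A-M|X_2,M).
$$

For $\omega>0$, apply Lemma 2 to $(S-M,A-M,X_2)$ at each value of $M$ and average. Then (12) and (13) hold for $V-M$ given $M$, with this $\mathcal E$.

**3) The case $\omega=0$ or $\cos^2\psi\le1/20$.** We first remove the direct link by showing that

$$
\bar h_s(V+G_t)\le\bar h_{\sigma_Y^2}(Y). \tag{A-8}
$$

If $P_1=0$, this is an equality. Otherwise, by (A-3), we may write the channel noise as $\bar\alpha G_t+G'$, with $G'\sim\gamma_{\alpha\bar\alpha s}$ independent of the rest. Then

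$$
\begin{aligned}
h(V+G_t)-h(Y)&=h(V+G_t|Y)-h(Y|V+G_t)\\
&\le h(X_1-\alpha G_t+G')-h(G')\\
&\le\frac n2\ln\frac{\alpha^2v+\alpha^2t+\alpha\bar\alpha s}{\alpha\bar\alpha s}=\frac n2\ln\frac s{\sigma_Y^2},
\end{aligned}
$$

which is (A-8).

If $\omega=0$, then $V=A$, $t=0$ and $s=a$. So (A-6) and (A-8) give (A-5).

Let $\omega>0$, and rescale so that $s=1$. Apply Lemma 1 to $V$, with parameters $(u,N,\tau)$ equal to $(v,t,0)$ and with equality in (10). This choice means

$$
\frac v\kappa=1+\frac{3t}{12+10t}.
$$

Take $M$ conditionally independent of $(S,X_1,X_2)$ given $V$, so that $I_M=I(V;M)$. Then (11) and (A-7) give

$$
\bar h_{\sigma_S^2}(S)-\bar h_1(V+G_t)\le\kappa D_v(V-M|M)-\mathcal E .
$$

By (13), the right side is nonpositive provided that

$$
\frac va\cdot\frac{1+3\omega}{(1-\omega)(1-\omega^2)}\le1+\frac{3t}{12+10t}. \tag{A-9}
$$

To check this, put $x=\tan\phi$, $y=\cot(\phi+\psi)$ and $z=y/(x+y)$. By (A-2),

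$$
\omega=xy,\qquad v/a=1+y^2,\qquad t=(1-\omega)z .
$$

Moreover $x+y\le(x+y)/(1-xy)=\cot\psi\le1/\sqrt{19}$. Hence

$$
y^2\le z^2/19,\qquad\omega\le z(1-z)/19\le1/76 .
$$

The left side of (A-9) is therefore at most

$$
(1+y^2)(1+4.1\,\omega)\le1+4.1\,\omega+1.1\,y^2\le1+\frac{z(4.1-3z)}{19}.
$$

The right side is at least $1+\frac{225}{76}\cdot\frac z{12+10z}$. Finally,

$$
(4.1-3z)(12+10z)=49.2+5z-30z^2<50<19\cdot\tfrac{225}{76}.
$$

This proves (A-9), and (A-5) follows from (A-8).

**4) The case $\omega>0$ and $\rho\le1/50$.** Rescale so that $\sigma_Y^2=1$. Then $u=\rho\le0.02$ and $s=1/\bar\alpha$.

Apply Lemma 1 to $U$ with $\tau=0.3$ and $\kappa=0.296$. Condition (10) holds, since its left side is at least $0.296\cdot2.1>0.62$ and its right side is at most $0.704\cdot0.88<0.62$. Take $M$ conditionally independent of $(S,X_1,X_2)$ given $U$.

Let $T=X_1+\alpha(V-M)$, so that $U-M=\bar\alpha(V-M)+T$. If $P_1=0$, then $X_1=T=0$, and the terms below that contain them are omitted. Expanding squares gives

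$$
\bar\alpha|V-M|^2+\frac{|T|^2}\alpha=|U-M|^2+\frac{\bar\alpha}\alpha|X_1|^2 .
$$

Since $\|X_1\|^2\le n\alpha^2v$ and $u=\bar\alpha^2v$,

$$
\bar\alpha\big(\|V-M\|^2-nv\big)\le\|U-M\|^2-nu-\frac{\|T\|^2}\alpha .
$$

Together with (11) and (A-7), this yields

$$
\bar h_{\sigma_S^2}(S)-\bar h_1(Y)\le\kappa D_{u+\tau}(U-M+G_\tau|M)-\Lambda,\qquad\Lambda:=\frac{\|T\|^2}{2\alpha}+\bar\alpha\mathcal E. \tag{A-10}
$$

Joint convexity of relative entropy gives $D_{u+\tau}(X+G_\tau)\le\mathcal W^2(P_X,\gamma_u)/(2\tau)$ for every $X$. Using (12), the triangle inequality and Cauchy–Schwarz,

$$
D_{u+\tau}(U-M+G_\tau|M)\le\frac{\big(\|T\|+\bar\alpha\sqrt{(2+\omega)\mathcal E}\,\big)^2}{2\tau}\le\frac{1+\bar\alpha\omega/2}\tau\,\Lambda .
$$

By (A-4), $\bar\alpha\omega\le0.02$. Since $0.296\cdot1.01<0.3$, the right side of (A-10) is nonpositive. This proves (A-5). ∎

### B. Proof of Theorem 4

The proof places (9) in a one-parameter family of inequalities that ends in a trivial one. We show that the worst violation cannot decrease along the family.

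For a vector $Y$ as in the theorem, with density $p$, define

$$
\mathcal G(Y)=\inf_\mu D(p\,\|\,\mu*\gamma_1),\qquad c_0=\ln5-\tfrac85>0 .
$$

We will prove that

$$
\mathcal G(Y)\le\tfrac2{25}J(Y)+\tfrac n2c_0. \tag{B-1}
$$

**1) The optimal mixture.** The facts in this step are standard in rate-distortion theory [18].

The functional $-\int p\ln(\mu*\gamma_1)$ is vaguely lower semicontinuous on sub-probability measures, by Fatou's lemma. It therefore has a minimizer $\mu$, which must have mass one. Put $q=\mu*\gamma_1$ and $f=p/q$.

Perturbing $\mu$ toward a point mass gives $f*\gamma_1\le1$ everywhere. Since $\int(f*\gamma_1)\,d\mu=1$, equality holds $\mu$-almost everywhere. Hence $\mu(dx)\gamma_1(y-x)f(y)\,dy$ is a joint law of $(M,Y)$ with marginals $\mu$ and $p$.

The function $f*\gamma_1$ is smooth, and its gradient vanishes at its maxima. So $\mathbb E[Y|M]=M$, and $\|M\|\le\|Y\|$. Direct computation gives

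$$
\mathcal G(Y)=I(Y;M)+\tfrac12\|Y-M\|^2+\tfrac n2\ln2\pi-h(Y).
$$

Applying (B-1) and this identity to $Y/\sqrt5$ gives (9). It remains to prove (B-1).

Since $f*\gamma_1\le1$, the variational formula for relative entropy gives, for every other such vector $Y'$,

$$
\mathcal G(Y')\ge\mathbb E\ln f(Y'),\qquad\text{with equality at }Y'=Y. \tag{B-2}
$$

By [19, Proposition 2], the log-density of $X+G_t$ has gradient at most $(3|y|+4\mathbb E|X|)/t$ in norm. This applies to $p$ and to $q$, so $w:=-\nabla\ln f$ grows at most linearly. Integration by parts gives

$$
\mathbb E[w(Y)|M]=-\nabla(f*\gamma_1)(M)=0 .
$$

Also $Y-\mathbb E[M|Y]=-\nabla\ln q(Y)=\xi_Y-w(Y)$. With $\Delta:=\mathbb E\langle w(Y),\xi_Y\rangle$, we obtain

$$
\mathbb E\langle w(Y),Y\rangle=\Delta-\|w(Y)\|^2. \tag{B-3}
$$

**2) A bound on Fisher information.** Let $A$ be square-integrable with $J(A)<\infty$. Let $b$ be a $C^1$ vector field such that $b$ and its Jacobian $\nabla b$ grow at most linearly. Then

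$$
J\big(A+b(A)+G_\delta\big)\le J(A)+\|\nabla b(A)\|^2/\delta. \tag{B-4}
$$

To see this, write $B=A+b(A)+G_\delta$, and let $F$ be a smooth compactly supported vector field. Integrating by parts in $A$ and in $G_\delta$ gives

$$
\mathbb E\operatorname{div}F(B)=\mathbb E\big\langle F(B),\ \xi_A-\nabla b(A)^{\mathsf T}G_\delta/\delta\big\rangle .
$$

So $\xi_B$ is a conditional expectation of the second factor. The two terms of that factor are orthogonal, which proves (B-4).

**3) The family.** Let $r(\theta)=\theta-1-\ln\theta-c_0$. It decreases from $4/5$ at $\theta=1/5$ to zero at some $\theta_1<1$. On this interval define

$$
a=\frac{r\theta}{1-\theta},\qquad t=\theta-a,\qquad\nu=ra .
$$

At $\theta=1/5$ we have $t=0$ and $\nu=4/25$. At $\theta_1$ we have $t=\theta_1$ and $\nu=0$. In between, $t>0$, because $1-\theta-r$ is concave, vanishes at $1/5$ and is positive at $1$. Differentiation gives

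$$
t'=2-\frac a{\theta(1-\theta)},\qquad\nu'=-rt' .
$$

For $1/5<\theta<\theta_1$ and square-integrable $A$, put

$$
\Phi_\theta(A)=\mathcal G(A+G_t)-\tfrac\nu2J(A).
$$

Choosing $\mu=P_A$ and using data processing shows that

$$
\Phi_\theta(A)\le D(\gamma_t\|\gamma_1)=\tfrac n2(t-1-\ln t). \tag{B-5}
$$

**4) Moving along the family.** Fix $\theta$ and $A$ with $J(A)<\infty$. Let $f,w,\Delta$ be those of $Y=A+G_t$, and put $\bar w(z)=\mathbb E\,w(z+G_t)$. Both $\bar w$ and $\nabla\bar w(z)=\mathbb E[w(z+G_t)G_t^{\mathsf T}]/t$ grow at most linearly. Below, they are evaluated at $A$.

Since $\xi_Y=\mathbb E[\xi_A|Y]=\mathbb E[G_t|Y]/t$,

$$
\Delta=\mathbb E\langle\bar w,\xi_A\rangle=\mathbb E\langle w(Y),G_t\rangle/t .
$$

Bessel's inequality, applied given $A$, shows that $\|w(Y)\|^2\ge\|\bar w\|^2+t\|\nabla\bar w\|^2$. With (B-3), this gives

$$
\mathbb E\langle\bar w,A\rangle\le(1-t)\Delta-\|\bar w\|^2-t\|\nabla\bar w\|^2. \tag{B-6}
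$$

Set $x=\frac1{2(1-\theta)}$ and $y=\frac t{a(1-\theta)}$. For small $\epsilon>0$, define

$$
A_\epsilon=(1+\epsilon x)A-\epsilon y\,\bar w(A)+G_{\epsilon t/\theta}.
$$

We bound the lower right derivative of $\Phi_{\theta+\epsilon}(A_\epsilon)$ at $\epsilon=0$.

By (B-2) and dominated convergence, the term $\mathcal G$ contributes at least

$$
-x\,\mathbb E\langle\bar w,A\rangle+y\|\bar w\|^2-\tfrac12\big(t/\theta+t'\big)\Delta .
$$

By (B-4) and scaling,

$$
J(A_\epsilon)\le(1+\epsilon x)^{-2}\big[J(A)+\epsilon y^2\theta\|\nabla\bar w\|^2/t\big].
$$

Since $\nu y^2\theta/(2t)=xt$, the term $-\frac\nu2J$ contributes at least

$$
(\nu x-\nu'/2)J(A)-xt\|\nabla\bar w\|^2 .
$$

Add the two contributions and use (B-6). The terms in $\nabla\bar w$ cancel, leaving

$$
(x+y)\|\bar w\|^2-\Big[x(1-t)+\frac t{2\theta}+\frac{t'}2\Big]\Delta+\Big(\nu x-\frac{\nu'}2\Big)J(A).
$$

Substituting the definitions gives

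$$
r(x+y)=1-\frac a{2\theta},\qquad x(1-t)+\frac t{2\theta}+\frac{t'}2=2r(x+y),\qquad\nu x-\frac{\nu'}2=r^2(x+y).
$$

Therefore

$$
\liminf_{\epsilon\downarrow0}\frac{\Phi_{\theta+\epsilon}(A_\epsilon)-\Phi_\theta(A)}\epsilon\ge(x+y)\,\|\bar w-r\xi_A\|^2\ge0. \tag{B-7}
$$

**5) Comparison of the two ends.** We use the penalization argument familiar from viscosity solutions [20]. Fix $1/5<\theta_-<\theta_+<\theta_1$ and $\delta,\eta>0$. Maximize

$$
\Phi_\theta(A)+\delta\theta-\eta\|A\|^2 \tag{B-8}
$$

over $\theta\in[\theta_-,\theta_+]$ and the law of $A$.

A maximizer exists. By (B-5), a maximizing sequence has bounded second moments, so it has a weakly convergent subsequence. Along it, the quantities $J(A)$, $\|A\|^2$ and $h(A+G_t)=I(A;A+G_t)+h(G_t)$ are lower semicontinuous.

The remaining term is $\inf_\mu\mathbb E[-\ln(\mu*\gamma_1)(A+G_t)]$. This infimum is unchanged if $\mu$ is required to dominate some positive multiple of a fixed Cauchy law. For such $\mu$ the integrand grows logarithmically, so its expectation converges along the subsequence. The infimum is thus upper semicontinuous, as required.

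Let $(\theta,A)$ be a maximizer, and suppose that $\theta<\theta_+$. The gradient bound of step 1 gives $\|\bar w\|\le C(1+\|A\|)$. Hence the derivative of $\|A_\epsilon\|^2$ at zero is at most $C'(1+\|A\|^2)$. Here $C$ and $C'$ depend only on $n$ and $\theta_\pm$. Maximality and (B-7) force

$$
\delta\le C'\eta\,(1+\|A\|^2). \tag{B-9}
$$

Let $L(\eta)$ be the maximum of (B-8). It is monotone and bounded above, and

$$
\tfrac\eta2\|A\|^2\le L(\eta/2)-L(\eta)\to0\qquad(\eta\to0).
$$

So (B-9) fails for small $\eta$, and the maximizer then has $\theta=\theta_+$. Apply (B-5) there, let $\eta\to0$, and then let $\delta\to0$. For every $A$ we get

$$
\Phi_{\theta_-}(A)\le\tfrac n2\big(t(\theta_+)-1-\ln t(\theta_+)\big).
$$

The right side tends to $nc_0/2$ as $\theta_+\to\theta_1$. Finally, take $A=Y$ and let $\theta_-\to1/5$. By (B-2), $\liminf_{t\to0}\mathcal G(Y+G_t)\ge\mathcal G(Y)$. This proves (B-1). ∎

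### C. Proof of Lemma 1

Let $Y=U+G_N$, and draw $M'$ from $Y$ by the kernel $K$ of Theorem 4. Draw $M$ in the same way from $U$ plus an independent copy of the noise. Then $(U,M)$ and $(U,M')$ have the same law, and $I(U;M)\le I(Y;M')<\infty$. Put

$$
m(y)=\mathbb E[M'|Y=y],\qquad\varepsilon=\|M'-m(Y)\|^2,
$$

$$
k=\|U-M\|^2-nu,\qquad j=J(Y)-n .
$$

The function $m$ grows at most linearly, by the gradient bound quoted in Appendix B, and $\nabla m(y)=\operatorname{Cov}(M'|Y=y)/5$. Gaussian integration by parts gives

$$
\mathbb E\langle\xi_Y,m(Y)\rangle=\varepsilon/5,\qquad\|Y-M'\|^2-n=k-2N\varepsilon/5 .
$$

Consequently

$$
0\le\|\xi_Y-(Y-m(Y))\|^2=k+j-(3+2N)\varepsilon/5 .
$$

With $r=(k+j)/2$, this says that

$$
0\le\varepsilon/25\le cr. \tag{C-1}
$$

We bound $\mathcal L:=I(U;M)+k/2-\bar h_1(Y)$ in two ways.

*First bound.* Inequalities (9) and (C-1) give

$$
\mathcal L\le\tfrac25(k+j)+N\varepsilon/25\le\big(\tfrac45+cN\big)r. \tag{C-2}
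$$

*Second bound.* Let $Y_t=U+G_t$ for $0<t<N$, and put $x=u+t$. The Fisher information inequality [13] gives $J(Y)\le x^2J(Y_t)+n(1-x)$. Equivalently, $J(Y_t)-n/x\ge j/x^2$. Integrating with de Bruijn's identity yields

$$
\bar h_1(Y)\ge\bar h_{u+\tau}(Y_\tau)+\Big(\frac1{u+\tau}-1\Big)\frac j2. \tag{C-3}
$$

For $\tau=0$ we set $Y_0=U$, use $h(Y_t)\ge h(U)$, and let $t\to0$.

Since $M-U-Y_\tau$ is a Markov chain, (2) gives

$$
\bar h_{u+\tau}(Y_\tau)=I(U;M)-I(U;M|Y_\tau)+\frac k{2(u+\tau)}-D_{u+\tau}(U-M+G_\tau|M). \tag{C-4}
$$

To bound the conditional information, write $Y=Y_\tau+G''$ with $G''\sim\gamma_{N-\tau}$. Let $Y'=U+G_\tau'+G''$, where $G'_\tau$ is an independent copy of $G_\tau$. Compare the law of $M$ given $U$ with the kernel $y\mapsto\mathbb E K_{y+G''}$ applied to $Y_\tau$. Joint convexity of relative entropy and the symmetry of $(Y,Y')$ give

$$
I(U;M|Y_\tau)\le\mathbb E\,D(K_{Y'}\|K_Y)=\tfrac1{10}\mathbb E\langle Y-Y',m(Y)-m(Y')\rangle=\frac{\tau\varepsilon}{25}\le c\tau r .
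$$

The first equality uses the fact that $K_y$ is an exponential family with natural parameter $y/5$. Combining this bound with (C-3) and (C-4),

$$
\mathcal L\le D_{u+\tau}(U-M+G_\tau|M)-\Big(\frac1{u+\tau}-1-c\tau\Big)r. \tag{C-5}
$$

Add $1-\kappa$ times (C-2) to $\kappa$ times (C-5). Since $r\ge0$, condition (10) gives (11). ∎

### D. Proof of Lemma 2

We may assume that $\mathcal E<\infty$. Put

$$
L=S-A,\qquad\delta_S^2=2\sigma_S^2D_{\sigma_S^2}(S),\qquad\delta_A^2=2aD_a(A|X).
$$

Then $V=\omega L+A$ and $2\mathcal E=\omega\delta_S^2+(1-\omega)\delta_A^2$. Talagrand's inequality [21] states that $\mathcal W(P_S,\gamma_{\sigma_S^2})\le\delta_S$.

*Proof of (12).* Let $V'=\omega S+G_{(1-\omega^2)a}$. Then $\mathcal W(P_{V'},\gamma_v)\le\omega\delta_S$. Given $X$, the vector $V'-\omega L$ is obtained from $A$ by running the Ornstein–Uhlenbeck flow for time $T=-\ln\omega$.

Normalize $a=1$, and let $\mathcal I(t)$ be the Fisher information relative to $\gamma_1$ along this flow. We use three standard facts [22]:

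- the Wasserstein speed is at most $\sqrt{\mathcal I(t)}$;
- $\int_0^\infty\mathcal I(t)\,dt$ is the initial relative entropy;
- $e^{2t}\mathcal I(t)$ is nonincreasing.

Apply Cauchy–Schwarz, and then Chebyshev's association inequality to $e^{2t}\mathcal I(t)$ and $e^{-t}$ under the weight $e^{-t}dt$. This gives

$$
\Big(\int_0^T\sqrt{\mathcal I}\,dt\Big)^2\le(1-\omega)\int_0^Te^t\mathcal I\,dt\le\frac{2(1-\omega)}{1+\omega}\int_0^T\mathcal I\,dt .
$$

Averaging over $X$ and undoing the normalization, $\mathcal W^2(P_V,P_{V'})\le\frac{1-\omega}{1+\omega}\delta_A^2$. Hence

$$
\mathcal W^2(P_V,\gamma_v)\le\Big(\omega\delta_S+\sqrt{\tfrac{1-\omega}{1+\omega}}\,\delta_A\Big)^2\le\Big(\omega+\frac1{1+\omega}\Big)2\mathcal E\le(2+\omega)\mathcal E .
$$

*Proof of (13).* We use Föllmer's representation, as presented in [23]. If $B$ is a Brownian motion and $b$ is an adapted drift, then

$$
D_a\Big(B_a+\int_0^ab_t\,dt\Big)\le\frac12\int_0^a\|b_t\|^2dt. \tag{D-1}
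$$

Moreover, every law with finite relative entropy to $\gamma_a$ has such a representation with equality.

Apply the second statement given $X$. We get a Brownian motion $B$ independent of $X$, with

$$
A=B_a+\int_0^ab_t\,dt,\qquad a\int_0^a\|b_t\|^2dt=\delta_A^2 .
$$

Let $t_0=\omega^2a$. The vector $\omega L+B_{t_0}$ has the same law as $\omega(L+B_a)$, and $\|L+B_a-S\|\le\delta_A$. So there is a vector $\Gamma\sim\gamma_{\omega^2\sigma_S^2}$, determined by $(X,B_{t_0})$ and independent randomness, such that

$$
\|\omega L+B_{t_0}-\Gamma\|\le\omega(\delta_S+\delta_A).
$$

The vector $\zeta=\omega L+B_{t_0}-\Gamma+\int_0^{t_0}b_t\,dt$ is known at time $t_0$, and

$$
V=\Gamma+(B_a-B_{t_0})+\int_{t_0}^a\Big(b_t+\frac\zeta{a-t_0}\Big)dt .
$$

Apply (D-1) on $[t_0,a]$ given $\Gamma$, and then data processing. Since $v=\omega^2\sigma_S^2+(a-t_0)$, the triangle inequality and Cauchy–Schwarz give

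$$
\begin{aligned}
\sqrt{2(a-t_0)D_v(V)}
&\le\Big((a-t_0)\int_{t_0}^a\|b_t\|^2dt\Big)^{1/2}+\Big(t_0\int_0^{t_0}\|b_t\|^2dt\Big)^{1/2}+\omega(\delta_S+\delta_A)\\
&\le\omega\delta_S+(1+\omega)\delta_A .
\end{aligned}
$$

The square of the last expression is at most

$$
\Big(\omega+\frac{(1+\omega)^2}{1-\omega}\Big)2\mathcal E=\frac{1+3\omega}{1-\omega}\,2\mathcal E .
$$

Since $a-t_0=(1-\omega^2)a$, this proves (13). ∎

## References

[1] A. Zaidi, S. Shamai, P. Piantanida and L. Vandendorpe, "Bounds on the capacity of the relay channel with noncausal state at source," arXiv:1104.1057, 2011.

[2] S. I. Gel'fand and M. S. Pinsker, "Coding for channel with random parameters," *Probl. Control Inf. Theory*, vol. 9, 1980.

[3] M. H. M. Costa, "Writing on dirty paper," *IEEE Trans. Inf. Theory*, vol. 29, 1983.

[4] T. M. Cover and A. El Gamal, "Capacity theorems for the relay channel," *IEEE Trans. Inf. Theory*, vol. 25, 1979.

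[5] A. El Gamal and S. Zahedi, "Capacity of a class of relay channels with orthogonal components," *IEEE Trans. Inf. Theory*, vol. 51, 2005.

[6] A. Somekh-Baruch, S. Shamai and S. Verdú, "Cooperative multiple-access encoding with states available at one transmitter," *IEEE Trans. Inf. Theory*, vol. 54, 2008.

[7] T. Philosof, R. Zamir, U. Erez and A. Khisti, "Lattice strategies for the dirty multiple access channel," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[8] C. Heegard and A. El Gamal, "On the capacity of computer memory with defects," *IEEE Trans. Inf. Theory*, vol. 29, 1983.

[9] M. Li, O. Simeone and A. Yener, "Degraded broadcast diamond channels with non-causal state information at the source," arXiv:1203.1869, 2012.

[10] K. Bakanoglu, E. Erkip, O. Simeone and S. Shamai, "Relay channel with orthogonal components and structured interference known at the source," arXiv:1202.4425, 2012.

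[11] S.-H. Park, O. Simeone, O. Sahin and S. Shamai, "Joint precoding and multivariate backhaul compression for the downlink of cloud radio access networks," *IEEE Trans. Signal Process.*, vol. 61, 2013.

[12] S. H. Lim, K. T. Kim and Y.-H. Kim, "Distributed decode–forward for relay networks," *IEEE Trans. Inf. Theory*, vol. 63, 2017.

[13] A. J. Stam, "Some inequalities satisfied by the quantities of information of Fisher and Shannon," *Inf. Control*, vol. 2, 1959.

[14] R. Eldan, J. Lehec and Y. Shenfeld, "Stability of the logarithmic Sobolev inequality via the Föllmer process," arXiv:1903.04522, 2019.

[15] D. Haussler and M. Opper, "Mutual information, metric entropy and cumulative relative entropy risk," *Ann. Statist.*, vol. 25, 1997.

[16] J. Liu, "Stability of the Gaussian stationary point in the Han–Kobayashi region for Z-interference channels," arXiv:2209.00163, 2022.

[17] A. El Gamal and Y.-H. Kim, *Network Information Theory*. Cambridge Univ. Press, 2011.

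[18] I. Csiszár, "On an extremum problem of information theory," *Studia Sci. Math. Hungar.*, vol. 9, 1974.

[19] Y. Polyanskiy and Y. Wu, "Wasserstein continuity of entropy and outer bounds for interference channels," *IEEE Trans. Inf. Theory*, vol. 62, 2016.

[20] M. G. Crandall, H. Ishii and P.-L. Lions, "User's guide to viscosity solutions of second order partial differential equations," *Bull. Amer. Math. Soc.*, vol. 27, 1992.

[21] M. Talagrand, "Transportation cost for Gaussian and other product measures," *Geom. Funct. Anal.*, vol. 6, 1996.

[22] F. Otto and C. Villani, "Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality," *J. Funct. Anal.*, vol. 173, 2000.

[23] J. Lehec, "Representation formula for the entropy and functional inequalities," *Ann. Inst. Henri Poincaré Probab. Stat.*, vol. 49, 2013.
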